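\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[round]{natbib}

\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\BB}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Short Proof of the Donsker Theorem for L\'evy Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
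\maketitle

\begin{abstract}
Nickl and Rei\ss\ proved a functional central limit theorem for a spectral
estimator of the distribution function of a L\'evy measure, based on
observations at a fixed time distance. We deduce their theorem, in full, from
the classical theorem of Donsker. Up to a negligible term, the estimation error
is the ordinary empirical process convolved with a deterministic kernel. The
singularity that this kernel develops is mild enough to be absorbed by the
oscillation modulus of the empirical process. No entropy bounds, Besov spaces,
multiplier theorems or general results on smoothed empirical processes are
needed. The limit is obtained as an explicit singular integral of a Brownian
bridge, and second moments suffice.

\medskip

\noindent\textit{MSC 2020 subject classification}: Primary: 60F17; Secondary:
60G51, 62G05.

\noindent\textit{Key words and phrases: uniform central limit theorem, jump
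measure, deconvolution, oscillation modulus, fractional derivative.}
\end{abstract}

\section{Introduction}

Let $F_n$ be the empirical distribution function of $n$ independent
observations with distribution function $F$. By Donsker's theorem, the process
$\alpha_n=\sqrt n(F_n-F)$ converges in law, for the supremum norm, to
$B=\BB\circ F$, where $\BB$ is a standard Brownian bridge. \citet{NR12} found a
counterpart for L\'evy processes. The observations are now increments over a
fixed time step, and the target is the tail function $N$ of the L\'evy measure.
If the characteristic function $\phi$ of the increments decays slowly enough,
a spectral estimator $\hat N_n$ is such that $\sqrt n(\hat N_n-N)$ has a
Gaussian limit, uniformly away from the origin. The aim of this article is to
derive the second theorem from the first by a short argument.

\medskip

The difficulty is that the linearised error is an empirical process indexed by
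smoothed translates of a function that is in general unbounded. Such translates
need not form a Donsker class. \citet{NR12} therefore prove finite-dimensional
convergence, pregaussianity and tightness separately. For tightness they adapt
a theorem of \citet{GN08} on smoothed empirical processes. Along the way they
use Mihlin's multiplier theorem on Besov spaces, entropy and
Vapnik--\v{C}ervonenkis bounds, and the Donsker property of balls in weighted
Sobolev spaces. Smoothed empirical processes and Fourier multipliers also
underlie the later theorems of \citet{ST12} for deconvolution and of
\citet{NRST16} for high-frequency data. For compound Poisson processes,
deconvolution is convolution with a finite signed measure and this difficulty
disappears; see \citet{BG03} and \citet{C18}. We know of no other proof of the
general theorem.

\medskip

Our proof applies the deconvolution to the paths of $\alpha_n$ rather than to
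the index functions. For unit time step and zero drift, a second moment
computation gives
\begin{equation}\label{EqIntro}
\sqrt n\,(\hat N_n-N)(t)=-\sgn(t)\,(D_h*\alpha_n)(t)+o_P(1),
\end{equation}
where $D_h$ is the deconvolution kernel at bandwidth $h$. The $L^1$-norm of
$D_h$ may diverge as $h\to0$. But $D_h$ has integral one, so that
\begin{equation}\label{EqIncr}
(D_h*f)(t)=f(t)+\int_\R\big(f(t-y)-f(t)\big)D_h(y)\,dy
\end{equation}
for bounded measurable $f$. We show that $D_h$ converges in $L^1$ with the
weight $\min(1,|y|)^\theta$ for some $\theta<1/2$. Away from the origin, the
increments of $\alpha_n$ over a distance $|y|$ are uniformly of order
$|y|^\theta+n^{-\theta}$. Hence we can pass to the limit in \eqref{EqIncr}.
This one step constructs the limit process and proves uniform convergence to it.

Several ingredients are borrowed. The removal of the drift, the bias bound, the
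algebra of the linearisation and Lemma~\ref{LemKernel}(a) follow \citet{NR12}.
The limit $D$ of the kernels $D_h$ occurs in their pseudo-locality identity.
All of these are proved again below. Transferring Donsker's theorem by
integration by parts is the method of \citet{RW18} and \citet{BZ23}, for index
functions of bounded or locally bounded variation; ours in general have neither
property. Coupling with a Brownian bridge is a familiar tool for kernel
estimators since \citet{BR73}, and is used for deconvolution by \citet{SMD13}.
Lemma~\ref{LemOsc} is a crude form, proved by standard dyadic chaining, of the
oscillation bounds of \citet{S82} and \citet{MSW83}. Formula \eqref{EqIncr} is
Marchaud's way of writing a fractional derivative, see \citet{SKM93}. What we
add is the weighted $L^1$-convergence of $D_h$ and the observation that,
together with \eqref{EqIntro}, it yields the whole theorem.

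Section~\ref{SecSetting} states the result. Section~\ref{SecDisc} comments on
the hypotheses and gives two examples. The proof is in Section~\ref{SecProof}.

\section{The Setting and Main Result}\label{SecSetting}

Fix $\Delta>0$ and let $X_k=L_{k\Delta}-L_{(k-1)\Delta}$, $k=1,\dots,n$, be
increments of a real L\'evy process of finite variation with drift $\gamma$ and
L\'evy measure $\nu$. Their common law $P$ has distribution function $F$ and
characteristic function
\[
\phi=e^{\Delta\psi},\qquad \psi(u)=i\gamma u+\int_\R(e^{iux}-1)\,\nu(dx).
\]
The empirical versions of $P,F,\phi$ are $P_n,F_n,\phi_n$. The Fourier
transform is $\F\mu(u)=\int e^{iux}\mu(dx)$, extended to $L^2(\R)$ as usual. We
write $A\lesssim A'$ if $A\le CA'$ with a constant $C$ that depends only on the
fixed data of the problem, and $A\sim A'$ if $A\lesssim A'\lesssim A$.

Put $e_t=\one_{(-\infty,t]}$ for $t<0$ and $e_t=\one_{[t,\infty)}$ for $t>0$,
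and let $g_t(x)=e_t(x)/x$. The function to be estimated is
\[
N(t)=\int_\R e_t\,d\nu=\int_\R g_t(x)\,x\nu(dx),\qquad t\ne0 .
\]
The identity $\psi'=i\gamma+i\F[x\nu]$ leads to the estimator of \citet{NR12},
\begin{equation}\label{EqNhat}
\hat N_n(t)=\int_\R g_t(x)\,
\F^{-1}\Big[\frac1{i\Delta}\frac{\phi_n'}{\phi_n}\,\F K_h\Big](x)\,dx,
\qquad h=h_n .
\end{equation}
Here $K_h=h^{-1}K(\cdot/h)$, and $K$ is a real kernel with
\begin{equation}\label{EqK}
\int K=1,\qquad \supp\F K\subseteq[-1,1],\qquad
|K(x)|\lesssim(1+|x|)^{-\beta}\ \text{ for some }\beta>2 .
\end{equation}
We set $\hat N_n=0$ if $\phi_n$ has a zero in $[-1/h,1/h]$. The probability of
this event will be seen to tend to zero.

\begin{assumption}\label{Ass}
The following hold, the last for some $\eps>0$:
\begin{enumerate}
\item $\int\max(|x|,x^2)\,\nu(dx)<\infty$;
\item the measure $x\nu$ has a bounded density, and
$|\F[x\nu](u)|\lesssim(1+|u|)^{-1}$;
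\item $(1+|u|)^{-1+\eps}/\phi(u)$ belongs to $L^2(\R)$.
\end{enumerate}
\end{assumption}

The limiting covariance involves the deconvolved indicators
$f_t=\F^{-1}[1/\phi(-\cdot)]*e_t$. Since $\F^{-1}[1/\phi(-\cdot)]$ is only a
distribution and $P$ may have an atom, a version has to be specified. We take
\begin{equation}\label{Eqft}
f_t=\lim_{h\to0}f_{t,h}\ \text{ in }L^2(P),\qquad
f_{t,h}=\F^{-1}\big[(\F K_h/\phi)(-\cdot)\big]*e_t .
\end{equation}
For $\zeta>0$ let $T=(-\infty,-\zeta]\cup[\zeta,\infty)$, and let
$\ell^\infty(T)$ be the space of bounded real functions on $T$ with the
supremum norm $\|\cdot\|_T$.

\begin{theorem}\label{Thm}
Let Assumption~\ref{Ass} hold, fix $\zeta>0$, and let
$h_n\sim n^{-1/2}(\log n)^{-\rho}$ with $\rho>1$. Then the limits \eqref{Eqft}
exist, and
\[
\sqrt n\,(\hat N_n-N)\to^{\mathcal L}\G^\phi\quad\text{in }\ell^\infty(T),
\]
where $\G^\phi$ is a centred Gaussian Borel random variable in $\ell^\infty(T)$
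with covariance
\[
\Sigma_{t,s}=\frac1{\Delta^2}\int_\R f_t\,f_s\,dP .
\]
The paths of $\G^\phi$ are continuous and vanish at infinity.
\end{theorem}

The law of $\G^\phi$ does not depend on $\gamma$. For $\gamma=0$ the proof
gives the representation
\begin{equation}\label{EqLimit}
\G^\phi(t)=-\frac{\sgn t}{\Delta}
\Big(B(t)+\int_\R\big(B(t-y)-B(t)\big)D(y)\,dy\Big),\qquad
D(y)=\frac{\F^{-1}[(1/\phi)'](y)}{iy},
\end{equation}
with $B=\BB\circ F$ and an absolutely convergent integral. It also shows that,
for $\gamma=0$ and $P$-almost every $x$,
\begin{equation}\label{EqNRform}
if_t(x)=ix\,\F^{-1}\big[(1/\phi)(-\cdot)\,\F g_t\big](x)
+\F^{-1}\big[(1/\phi)'(-\cdot)\,\F g_t\big](x).
\end{equation}
The right-hand side is the function by which \citet{NR12} define their
covariance rigorously. So $\Sigma$ is the same as theirs.

\section{Discussion}\label{SecDisc}

\subsection{The regularity conditions}

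Theorem~\ref{Thm} contains the main theorem of \citet{NR12}. They assume in
addition that $\nu$ has a moment of order $2+\eps$ and that $K'$ obeys the
decay bound in \eqref{EqK}.

Each hypothesis has a simple role. Part (a) of Assumption~\ref{Ass} bounds the
variance of $\phi_n'(u)$. The bounded density in (b) makes $F$ Lipschitz away
from the origin when $\gamma=0$, so that $B$ has there every H\"older exponent
below $1/2$. The decay in (b) controls the bias. Together with (c), it also
ensures that deconvolution costs less than half a derivative. Since
$|\phi|\le1$, condition (c) forces $\eps<1/2$.

\subsection{Examples}

We take $\gamma=0$. The examples are not used in the proof.

\begin{description}
\item[Compound Poisson processes.] Here $D$ is the integrable density of
$e^{\Delta\nu(\R)}\sum_{k\ge1}(-\Delta)^k\nu^{*k}/k!$. The map
$B\mapsto\G^\phi$ in \eqref{EqLimit} is continuous for the supremum norm.

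\item[Gamma processes.] If $\phi(u)=(1-iu)^{-a}$, then Assumption~\ref{Ass}
holds exactly when $a<1/2$, and
\[
D(y)=-\frac{a}{\Gamma(1-a)}\,y^{-1-a}e^{-y}\,\one_{(0,\infty)}(y).
\]
Thus \eqref{EqLimit} is a tempered Marchaud derivative of $B$ of order $a$. The
threshold $1/2$ is the H\"older index of the Brownian bridge.
\end{description}

\section{Proof of Theorem \ref{Thm}}\label{SecProof}

Apart from basic Fourier analysis and probability, we use three textbook facts.
\begin{itemize}
\item \emph{Donsker's theorem}, in almost sure form
\citep[Theorem~3.1.1]{SW86}. There is a probability space carrying a Brownian
bridge $\BB$ with continuous paths and, for each $n$, independent uniform
variables $V_{n,1},\dots,V_{n,n}$ on $(0,1)$, such that
\begin{equation}\label{EqDonsker}
\|U_n-\BB\|_\infty\to0\ \text{ a.s.},\qquad
U_n(v)=\frac1{\sqrt n}\sum_{k=1}^n\big(\one\{V_{n,k}\le v\}-v\big),\quad
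v\in[0,1].
\end{equation}
\item \emph{A Sobolev inequality}, immediate from the Hausdorff--Young and
H\"older inequalities: for $0<\eps<1$,
\begin{equation}\label{EqSob}
\|f\|_{L^{2/(1-\eps)}}\lesssim\|(1+|u|)^\eps\F f\|_{L^2}.
\end{equation}
\item \emph{Moments.} If $\int x^2\nu(dx)<\infty$, then $\E X_1^2<\infty$
\citep[Theorem~25.3]{Sa99}.
\end{itemize}
Throughout we put
\[
\theta=\tfrac12-\tfrac\eps4,\qquad w(y)=\min(1,|y|)^\theta .
\]
Of the bandwidth $h=h_n\le1$ we use only that it tends to zero and that
\begin{equation}\label{EqBand}
\sqrt n\,h\log(1/h)\to0,\qquad n^{-\theta}h^{-1+\eps}\to0 .
\end{equation}
These quantities are of order $(\log n)^{1-\rho}$ and
$n^{-\eps/4}(\log n)^{\rho(1-\eps)}$, respectively.

\subsection{Normalisation and the Deconvolution Kernel}

Replacing $(\Delta,\gamma,\nu)$ by $(1,\Delta\gamma,\Delta\nu)$ preserves $P$
and multiplies $N$ and $\hat N_n$ by $\Delta$. So let $\Delta=1$. Subtracting
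$\gamma$ from each $X_k$ subtracts $i\gamma$ from $\phi_n'/\phi_n$. For
$t\in T$ this changes $\hat N_n(t)$ by at most
\[
\Big|\gamma\int g_tK_h\Big|\le\frac{|\gamma|}\zeta\int_{|x|\ge\zeta/h}|K(x)|\,dx
\lesssim h=o(n^{-1/2}).
\]
It translates $P$ and $f_{t,h}$ by the same amount, so it affects neither the
existence of the limits \eqref{Eqft} nor $\Sigma$. \emph{From now on
$\Delta=1$ and $\gamma=0$.} In particular $|\psi'(u)|\lesssim(1+|u|)^{-1}$.

Write
\[
\kappa_h=\F K_h,\qquad m=1/\phi,\qquad m_h=\kappa_hm,\qquad D_h=\F^{-1}m_h .
\]
By \eqref{EqK}, $\F K$ is $C^1$, is supported in $[-1,1]$ and equals one at
zero. Since $\kappa_h(u)=\F K(hu)$, we have for $h\le1$
\begin{equation}\label{EqKappa}
|1-\kappa_h(u)|\lesssim\min(1,h|u|),\qquad
|\kappa_h'(u)|\lesssim h\,\one\{|u|\le1/h\}\lesssim(1+|u|)^{-1}.
\end{equation}
Assumption~\ref{Ass}(c) and $\eps<1/2$ give
\begin{equation}\label{EqInt}
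\int_{|u|\le1/h}|m(u)|^2du\lesssim h^{-2+2\eps},\qquad
\int_{|u|\le1/h}\frac{|m(u)|^2}{1+|u|}\,du\lesssim h^{-1+2\eps}.
\end{equation}

\begin{lemma}\label{LemKernel}
Let $D$ be as in \eqref{EqLimit}.
\begin{enumerate}
\item $P$ is absolutely continuous on $\R\setminus\{0\}$, and there is a
constant $c$ with $P([t-|y|,t+|y|])\le c|y|$ for all $t\in T$, $y\in\R$.
\item $D_h$ is real, $\|D_h\|_{L^1}\lesssim h^{-1+\eps}$ and $\int D_h=1$.
\item $\int w|D|<\infty$, and $\int w|D_h-D|\to0$ as $h\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The identity $\phi'=\psi'\phi$ says that $xP=(x\nu)*P$. Hence $P$ has a
density on $\R\setminus\{0\}$, bounded by $\|x\nu\|_\infty/|x|$. This settles
$|y|\le\zeta/2$. For larger $|y|$ use $1\le2|y|/\zeta$.

(b) We have $m_h'=(\kappa_h'-\kappa_h\psi')m$. By \eqref{EqKappa}, $m_h'\to m'$
pointwise and $|m_h'(u)|\lesssim(1+|u|)^{-1}|m(u)|$. Assumption~\ref{Ass}(c)
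and dominated convergence give
\begin{equation}\label{EqKey}
\|(1+|u|)^\eps m_h'\|_{L^2}\lesssim1,\qquad
\|(1+|u|)^\eps(m_h'-m')\|_{L^2}\to0 .
\end{equation}
Since $iyD_h(y)=\F^{-1}[m_h'](y)$, the Cauchy--Schwarz inequality, Plancherel's
theorem and \eqref{EqInt} yield
\[
\|D_h\|_{L^1}\lesssim\|(1+|y|)D_h\|_{L^2}
\lesssim\|m_h\|_{L^2}+\|m_h'\|_{L^2}\lesssim h^{-1+\eps}.
\]
Finally $\int D_h=m_h(0)=1$, and $D_h$ is real because
$m_h(-u)=\overline{m_h(u)}$.

(c) By \eqref{EqKey} and \eqref{EqSob}, $yD_h\to yD$ in $L^{2/(1-\eps)}$. The
function $w(y)/|y|$ lies in the dual space $L^{2/(1+\eps)}$, because
$1-\theta<(1+\eps)/2<1$. Apply H\"older's inequality.
\end{proof}

\subsection{Linearisation}

\begin{proposition}\label{PropLin}
With $\alpha_n=\sqrt n(F_n-F)$ and $h=h_n$,
\[
\big\|\sqrt n\,(\hat N_n-N)+\sgn(\cdot)\,(D_h*\alpha_n)\big\|_T\to0
\quad\text{in probability.}
\]
\end{proposition}

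\begin{proof}
Let $\xi_n=(\phi_n-\phi)m$, so that
$\xi_n'=\big(\phi_n'-\phi'-\psi'(\phi_n-\phi)\big)m$. We have
\[
n\,\E|\phi_n(u)-\phi(u)|^2\le\E|e^{iuX_1}-1|^2\lesssim\min(1,u^2),\qquad
n\,\E|\phi_n'(u)-\phi'(u)|^2\le\E X_1^2 .
\]
Since $\psi'$ is bounded, the Cauchy--Schwarz inequality gives
\begin{equation}\label{EqXi}
\E|\xi_n(u)|\lesssim\frac{\min(1,|u|)\,|m(u)|}{\sqrt n},\qquad
\E|\xi_n(u)\xi_n'(u)|\lesssim\frac{\min(1,|u|)\,|m(u)|^2}{n}.
\end{equation}
Now $\xi_n(u)^2=2\int_0^u\xi_n\xi_n'$. So \eqref{EqXi}, \eqref{EqInt} and
\eqref{EqBand} show that
\[
\E\sup_{|u|\le1/h}|\xi_n(u)|^2\lesssim n^{-1}h^{-2+2\eps}\to0 .
\]
The event $A_n=\{\sup_{|u|\le1/h}|\xi_n(u)|\le1/2\}$ therefore has probability
tending to one. On $A_n$ the function $\phi_n=\phi(1+\xi_n)$ has no zero in
$[-1/h,1/h]$, and there $\phi_n'/\phi_n=\psi'+\xi_n'/(1+\xi_n)$. Hence
\[
\kappa_h\frac{\phi_n'}{\phi_n}-\psi'=(\kappa_h\xi_n)'+r_n,\qquad
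r_n=(\kappa_h-1)\psi'-\kappa_h'\xi_n-\kappa_h\frac{\xi_n\xi_n'}{1+\xi_n}.
\]
Both $g_t$ and the density of $x\nu$ are in $L^2(\R)$. By Plancherel's theorem,
on $A_n$,
\begin{equation}\label{EqDecomp}
\hat N_n(t)-N(t)=\frac1i\int_\R g_t(x)\,\F^{-1}[(\kappa_h\xi_n)'](x)\,dx
+\frac1{2\pi i}\int_\R\F g_t(-u)\,r_n(u)\,du .
\end{equation}

Consider the first term. The function $\kappa_h\xi_n$ is $C^1$ with compact
support. It is the Fourier transform of $v_n=D_h*(P_n-P)$, an integrable
function with integral zero. Thus $\F^{-1}[(\kappa_h\xi_n)'](x)=ixv_n(x)$, and
by Fubini's theorem the first term equals
\[
\int_\R e_tv_n=-\sgn(t)\int_{-\infty}^tv_n=-\sgn(t)\,\big(D_h*(F_n-F)\big)(t).
\]

For the second term, note that $g_t$ has total variation $2/|t|$, so
$|\F g_t(u)|\le2/(\zeta|u|)$ for all $t\in T$. By \eqref{EqKappa},
\eqref{EqXi}, $|m|\ge1$ and \eqref{EqInt},
\begin{align*}
\sqrt n\;\E\Big[\one_{A_n}\int_\R\frac{|r_n(u)|}{|u|}\,du\Big]
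&\lesssim\sqrt n\int_\R\frac{\min(1,h|u|)}{|u|(1+|u|)}\,du
+\big(h+n^{-1/2}\big)\int_{|u|\le1/h}\frac{|m(u)|^2}{1+|u|}\,du\\
&\lesssim\sqrt n\,h\log(e/h)+h^{2\eps}+n^{-1/2}h^{-1+2\eps}.
\end{align*}
This tends to zero by \eqref{EqBand}.
\end{proof}

\subsection{Convergence of the Linear Term}

The theorem concerns only the law of the sample for each $n$. We may therefore
work on the space of \eqref{EqDonsker} and take $X_k=F^{-1}(V_{n,k})$, with
$F^{-1}$ the quantile function. Then $\alpha_n=U_n\circ F$, and we put
$B=\BB\circ F$. For $f\colon[0,1]\to\R$ let
$\omega(f,a)=\sup_{|v-v'|\le a}|f(v)-f(v')|$.

\begin{lemma}\label{LemOsc}
For all $a>0$ and $n\ge1$,
\[
\E\,\omega(U_n,a)\lesssim w(a)+n^{-\theta},\qquad
\E\,\omega(\BB,a)\lesssim w(a).
\]
\end{lemma}

\begin{proof}
For $I=(v,v']\subseteq[0,1]$ write $U_n(I)=U_n(v')-U_n(v)$. If $|I|\ge1/n$,
then $\lambda=\pm(n|I|)^{-1/2}$ satisfies $|\lambda|\le1$, and the binomial
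moment generating function gives
\[
\E\exp\big(\pm|I|^{-1/2}U_n(I)\big)
\le\exp\big(n|I|(e^\lambda-1-\lambda)\big)\le\exp(n|I|\lambda^2)=e .
\]
Choose $J$ with $2^J\le n<2^{J+1}$. For $0\le j\le J$ let $M_j$ be the maximum
of $|U_n(I)|$ over the $2^j$ dyadic intervals of length $2^{-j}$. By Jensen's
inequality $\exp(2^{j/2}\E M_j)\le2^{j+1}e$, so
\[
\E M_j\le(j+2)2^{-j/2}\lesssim2^{-j\theta}.
\]
If $I'$ is a subinterval of a dyadic interval $I$ of length $2^{-J}$, then
$-\sqrt n|I|\le U_n(I')\le U_n(I)+\sqrt n|I|$. Hence
$|U_n(I')|\le M_J+2n^{-1/2}$. Any interval $(v,v']$ of length at most $a$ is a
disjoint union of at most two such $I'$ and at most two dyadic intervals of
each length $2^{-j}\le a$, $j\le J$. Therefore
\[
\omega(U_n,a)\le2\sum_{0\le j\le J,\ 2^{-j}\le a}M_j+2M_J+4n^{-1/2}.
\]
Taking expectations proves the first bound. The second follows from
\eqref{EqDonsker} and Fatou's lemma.
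\end{proof}

By Lemma~\ref{LemKernel}(a), for every $y\in\R$,
\begin{equation}\label{EqMod}
\|\alpha_n(\cdot-y)-\alpha_n\|_T\le\omega(U_n,c|y|),\qquad
\|B(\cdot-y)-B\|_T\le\omega(\BB,c|y|).
\end{equation}
Moreover $\E\int\omega(\BB,c|y|)\,|D(y)|\,dy\lesssim\int w|D|<\infty$. So almost
surely the integral in
\[
Z(t)=B(t)+\int_\R\big(B(t-y)-B(t)\big)D(y)\,dy
\]
converges absolutely for all $t\in T$.

\begin{proposition}\label{PropConv}
With $h=h_n$, both $\|D_h*B-Z\|_T$ and $\|D_h*(\alpha_n-B)\|_T$ tend to zero in
probability.
\end{proposition}

\begin{proof}
By \eqref{EqIncr} and \eqref{EqMod},
\[
\|D_h*B-Z\|_T\le\int_\R\omega(\BB,c|y|)\,|D_h(y)-D(y)|\,dy .
\]
The expectation of the right-hand side is $\lesssim\int w|D_h-D|$, which tends
to zero by Lemma~\ref{LemKernel}(c).

Next fix $\delta\in(0,1)$, apply \eqref{EqIncr} to $\alpha_n-B$, and split the
integral at $|y|=\delta$:
\begin{align*}
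\|D_h*(\alpha_n-B)\|_T
&\le\|U_n-\BB\|_\infty\Big(1+2\delta^{-\theta}\int w|D_h|\Big)\\
&\quad+\int_{|y|\le\delta}\big(\omega(U_n,c|y|)+\omega(\BB,c|y|)\big)|D_h(y)|\,dy .
\end{align*}
The first term tends to zero almost surely, by \eqref{EqDonsker} and
Lemma~\ref{LemKernel}(c). By Lemma~\ref{LemOsc}, the expectation of the second
is at most a constant, independent of $\delta$, times
\[
\int_{|y|\le\delta}w|D_h|+n^{-\theta}\|D_h\|_{L^1}.
\]
By Lemma~\ref{LemKernel}(b,c) and \eqref{EqBand}, this converges to
$\int_{|y|\le\delta}w|D|$ as $n\to\infty$. That limit is arbitrarily small for
small $\delta$, and Markov's inequality finishes the proof.
\end{proof}

Put $\G^\phi=-\sgn(\cdot)Z$, as in \eqref{EqLimit}. Propositions~\ref{PropLin}
and~\ref{PropConv} give
\begin{equation}\label{EqConv}
\|\sqrt n\,(\hat N_n-N)-\G^\phi\|_T\to0\quad\text{in probability.}
\end{equation}
There is no measurability problem, since all our upper bounds were random
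variables. Indeed, $t\mapsto g_t$ is continuous from $T$ to $L^2(\R)$ with
$\|g_t\|_{L^2}^2=1/|t|$. So $\hat N_n-N$ lies in the closed separable subspace
$C_0(T)\subseteq\ell^\infty(T)$ of continuous functions vanishing at infinity.
The same holds almost surely for $\G^\phi$, the uniform limit along a
subsequence. Point evaluations generate the Borel $\sigma$-field of $C_0(T)$.
Thus all these processes are Borel random variables, and \eqref{EqConv} implies
convergence in law in $\ell^\infty(T)$.

\subsection{Identification of the Limit}

Fix $t\in T$. By definition and because $\int D_h=1$,
\begin{equation}\label{Eqfth}
f_{t,h}(x)=\int_\R e_t(x+y)D_h(y)\,dy
=e_t(x)+\int_\R\big(e_t(x+y)-e_t(x)\big)D_h(y)\,dy .
\end{equation}
Lemma~\ref{LemKernel}(a) gives
$\|e_t(\cdot+y)-e_t\|_{L^2(P)}\le\min(1,c|y|)^{1/2}\lesssim w(y)$. By
Minkowski's integral inequality and Lemma~\ref{LemKernel}(c), $f_{t,h}$
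converges in $L^2(P)$ to the right-hand side of \eqref{Eqfth} with $D$ in place
of $D_h$. So $f_t$ exists. It is centred, since $D_h*P=K_h$ implies
$\int f_{t,h}\,dP=\int e_tK_h\to0$.

The variables $\G_h(t)=-\sgn(t)(D_h*B)(t)$ are continuous linear functionals of
$\BB$, hence jointly centred Gaussian. The process $B$ has the same covariance
as $(\one\{X_1\le r\})_{r\in\R}$, and
\[
f_{t,h}(X_1)=\one\{t>0\}-\sgn(t)\int_\R\one\{X_1\le t-y\}\,D_h(y)\,dy .
\]
By Fubini's theorem, for $s,t\in T$,
\[
\Cov\big(\G_h(t),\G_h(s)\big)=\Cov\big(f_{t,h}(X_1),f_{s,h}(X_1)\big)
\to\int_\R f_tf_s\,dP .
\]
Since $\G_{h_n}\to\G^\phi$ in probability by Proposition~\ref{PropConv},
$\G^\phi$ is centred Gaussian with covariance $\Sigma$. This proves
Theorem~\ref{Thm}.\qed

\medskip

It remains to check \eqref{EqNRform}, which serves only to match our notation
with that of \citet{NR12}. Inserting $e_t(x+y)=(x+y)g_t(x+y)$ in the first
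integral of \eqref{Eqfth} gives, for every $x$,
\[
if_{t,h}(x)=ix\,\F^{-1}[m_h(-\cdot)\F g_t](x)+\F^{-1}[m_h'(-\cdot)\F g_t](x).
\]
Let $h\to0$. The second inverse transform converges uniformly, by \eqref{EqKey}
and the Cauchy--Schwarz inequality. The first converges in $L^2(\R)$ by
dominated convergence: $m(-\cdot)\F g_t\in L^2(\R)$ follows from
$\F g_t\in L^2(\R)$, $|\F g_t(u)|\lesssim1/|u|$ and Assumption~\ref{Ass}(c).
Along a subsequence, the right-hand side thus converges to that of
\eqref{EqNRform} at Lebesgue-almost every $x$, and also at $x=0$, where the
first term vanishes. By Lemma~\ref{LemKernel}(a) it converges $P$-almost
everywhere, and \eqref{EqNRform} follows.

\begin{thebibliography}{99}

\bibitem[Beutner and Z\"ahle(2023)]{BZ23}
Beutner, E. and Z\"ahle, H. (2023). Donsker results for the empirical process
indexed by functions of locally bounded variation and applications to the
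smoothed empirical process. \emph{Bernoulli} \textbf{29}(1).

\bibitem[Bickel and Rosenblatt(1973)]{BR73}
Bickel, P.~J. and Rosenblatt, M. (1973). On some global measures of the
deviations of density function estimates. \emph{Ann. Statist.} \textbf{1},
1071--1095.

\bibitem[Buchmann and Gr\"ubel(2003)]{BG03}
Buchmann, B. and Gr\"ubel, R. (2003). Decompounding: an estimation problem for
Poisson random sums. \emph{Ann. Statist.} \textbf{31}, 1054--1074.

\bibitem[Coca(2018)]{C18}
Coca, A.~J. (2018). Efficient nonparametric inference for discretely observed
compound Poisson processes. \emph{Probab. Theory Related Fields} \textbf{170}.
arXiv:1512.08472.

\bibitem[Gin\'e and Nickl(2008)]{GN08}
Gin\'e, E. and Nickl, R. (2008). Uniform central limit theorems for kernel
density estimators. \emph{Probab. Theory Related Fields} \textbf{141},
333--387.

\bibitem[Mason et~al.(1983)]{MSW83}
Mason, D.~M., Shorack, G.~R. and Wellner, J.~A. (1983). Strong limit theorems
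for oscillation moduli of the uniform empirical process. \emph{Z. Wahrsch.
Verw. Gebiete} \textbf{65}, 83--97.

\bibitem[Nickl and Rei\ss(2012)]{NR12}
Nickl, R. and Rei\ss, M. (2012). A Donsker theorem for L\'evy measures.
\emph{J. Funct. Anal.} \textbf{263}, 3306--3332. arXiv:1201.0590.

\bibitem[Nickl et~al.(2016)]{NRST16}
Nickl, R., Rei\ss, M., S\"ohl, J. and Trabs, M. (2016). High-frequency Donsker
theorems for L\'evy measures. \emph{Probab. Theory Related Fields}
\textbf{164}, 61--108. arXiv:1310.2523.

\bibitem[Radulovi\'c and Wegkamp(2018)]{RW18}
Radulovi\'c, D. and Wegkamp, M. (2018). Weak convergence of stationary
empirical processes. \emph{J. Statist. Plann. Inference} \textbf{194}.
arXiv:1704.07873.

\bibitem[Samko et~al.(1993)]{SKM93}
Samko, S.~G., Kilbas, A.~A. and Marichev, O.~I. (1993). \emph{Fractional
Integrals and Derivatives}. Gordon and Breach.

\bibitem[Sato(1999)]{Sa99}
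Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press.

\bibitem[Schmidt-Hieber et~al.(2013)]{SMD13}
Schmidt-Hieber, J., Munk, A. and D\"umbgen, L. (2013). Multiscale methods for
shape constraints in deconvolution: confidence statements for qualitative
features. \emph{Ann. Statist.} \textbf{41}. arXiv:1107.1404.

\bibitem[Shorack and Wellner(1986)]{SW86}
Shorack, G.~R. and Wellner, J.~A. (1986). \emph{Empirical Processes with
Applications to Statistics}. Wiley.

\bibitem[S\"ohl and Trabs(2012)]{ST12}
S\"ohl, J. and Trabs, M. (2012). A uniform central limit theorem and efficiency
for deconvolution estimators. \emph{Electron. J. Stat.} \textbf{6}.
arXiv:1208.0687.

\bibitem[Stute(1982)]{S82}
Stute, W. (1982). The oscillation behavior of empirical processes. \emph{Ann.
Probab.} \textbf{10}, 86--107.

\end{thebibliography}

\end{document}
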